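\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Martingale Proof of the Multitype Inverse Gaussian Limit\\ for Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang--Xu--Zhu (arXiv:2610.10525) that the rescaled counts and compensators of nearly critical multivariate Hawkes processes converge to a multitype inverse-Gaussian subordinator. The theorem is proved under its original hypotheses, including non-diagonal cross-excitation. After one integration of the intensity equation, the exponential martingale with a suitable constant parameter is seen to be bounded. Its martingale property then gives the conditional Laplace transform of every increment, up to a remainder whose mean tends to zero. No cluster representation, Riccati--Volterra equation, functional limit theorem for L\'evy processes, or tightness estimate is used. The same remainder yields a necessary and sufficient condition on the reproduction delays, which allows them to have infinite mean.
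\end{abstract}

\section{Introduction}

Consider a counting process $N$ on $\R_+$ with unit jumps at times $\tau_1<\tau_2<\cdots$. It is a linear Hawkes process \cite{Hawkes} with \textit{baseline} $\mu>0$ and integrable \textit{kernel} $h\ge0$ if its intensity is
\begin{equation}\label{eq:scalar}
    \lambda_t=\mu+\sum_{\tau_i<t}h(t-\tau_i),\qquad t\ge0.
\end{equation}
In the branching description of \cite{HawkesOakes}, each event has on average $a:=\int_0^\infty h(s)\dd s$ children. A family of such processes, observed over horizons $T\to\infty$, is \textit{nearly critical} when the defect $r:=1-a$ is positive and tends to zero.

The scaling limit depends on how $r$ compares with the delays. Light-tailed kernels with $r$ of order $1/T$ give integrated Cox--Ingersoll--Ross processes \cite{JR15}, and heavy-tailed kernels give their rough analogues \cite{JR16}. General limits are described by Volterra equations with measure kernels in \cite{Xu}; see also \cite{Zitkovic} for the scalar case. When the memory of a Volterra square-root model concentrates at the origin, the integrated process converges to an \textit{inverse Gaussian} (IG) subordinator \cite{AAR}, and non-affine versions of this limit are obtained in \cite{AAS}.

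Wang, Xu and Zhu \cite[Theorem~2.2]{WXZ} recently derived a multitype IG subordinator directly from multivariate Hawkes processes with $Tr\to\infty$. Their proof \cite[Section~4]{WXZ} is the only one we know that covers non-diagonal limiting interaction. It finds the asymptotics of the total-progeny transforms by compactness, moves each family to the arrival time of its ancestor, and applies a functional limit theorem to the resulting compound Poisson process. The displacement is then undone with a matrix renewal measure and Campbell's formula. An $M_1$ tightness criterion and Doob's inequality complete the argument. A second proof \cite[Section~3]{WXZ}, through Riccati--Volterra equations, covers the diagonal case.

The present paper works with the Hawkes process itself, and the idea can be seen in dimension one. Integrating \eqref{eq:scalar} gives
\[
    \Lambda_t:=\int_0^t\lambda_s\dd s=\mu t+aN_t-Q_t,
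    \qquad
    Q_t:=\sum_{\tau_i\le t}\int_{t-\tau_i}^\infty h(s)\dd s\ge0.
\]
Here $Q_t$ is the excitation that past events have not yet delivered. For a constant $z>0$, substitute this into the usual exponential local martingale:
\begin{equation}\label{eq:scalar-martingale}
    (1-rz)^{N_t}e^{rz\Lambda_t}
    =\exp\left\{zr\mu t-\left(z+\tfrac12z^2+O(r)\right)r^2N_t-zrQ_t\right\}.
\end{equation}
Both random terms in the exponent are nonpositive. The process is therefore bounded on finite intervals and has mean one. Since the mean intensity is at most $\mu/r$, we have $\E[rQ_t]\le\mu\int_0^\infty sh(s)\dd s$. This tends to zero if the mean delay stays bounded, $Tr\mu\to\eta$ and $Tr\to\infty$. Taking expectations in \eqref{eq:scalar-martingale} at time $T$ then gives
\[
    \E\left[e^{-(z+z^2/2)r^2N_T}\right]\longrightarrow e^{-\eta z},
\]
which is the IG Laplace transform. The calculation is the same for vectors, and its conditional form gives independence of the limiting increments.

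Our contributions are the following.
\begin{enumerate}[label=(\roman*)]
\item We prove \cite[Theorem~2.2]{WXZ} in full from one martingale identity and one first-moment bound (Theorem~\ref{thm:main} and Lemmas~\ref{lem:root}--\ref{lem:transform}). The proof includes the existence of the limit and uses no result of \cite{WXZ}.
\item We find the exact condition on the delays under which the conclusion holds, in any dimension and for kernels that vary with $T$ (Proposition~\ref{prop:exact}). This is not needed for (i).
\end{enumerate}

The tools are classical. Computing a Laplace transform by inverting the exponent of a martingale is Wald's method for passage times \cite{Wald}, and the corresponding inversion formula for additive L\'evy fields is in \cite{CM}. Exponential martingales of point processes are treated in \cite{Bremaud}. With time-dependent parameters, they underlie the exact Hawkes transform formulas of \cite{Boumezoued,HorstXu,Xu}. In \cite[Section~6.3]{GWZ}, such an exponential is rewritten as a functional of the events in order to prove near-critical large deviations. Integration of the intensity equation and stopping at the $n$-th event are used in \cite[Lemma~2]{BDHM}, and our identity \eqref{eq:balance} is a prelimit analogue of the linear relation between clock and martingale in \cite[Theorem~3.1]{AAR}. The point we add is that, in the present regime, a constant parameter suffices and the error has the favorable sign. The map $\bs z\mapsto\bs u_T$ in \eqref{eq:uT} also occurs in \cite[Lemma~4.1]{WXZ}, where its inverse has to be controlled; here it is only evaluated at a fixed vector. Our argument against $J_1$ convergence is the standard one, also used there.

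Section~\ref{sec:model} gives the model and the theorem, and Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:exact} treats the exact delay condition, and Section~\ref{sec:conclusion} concludes.

\section{Multivariate model and main result}\label{sec:model}

Throughout, $d\ge1$ is fixed and $\rho$ denotes the spectral radius. Inequalities, absolute values and positive parts of vectors and matrices are taken entrywise. For each $T\ge1$, take $\bs\mu_T\in(0,\infty)^d$ and $\bs\phi_T\in L^1(\R_+;\R_+^{d\times d})$. Let $\bs N^T$ be the Hawkes process with empty initial history, natural filtration $(\cF^T_t)$, and predictable intensity
\begin{equation}\label{eq:hawkes}
    \bs\lambda^T_t=\bs\mu_T+\int_{(0,t)}\bs\phi_T(t-s)\dd\bs N^T_s.
\end{equation}
As usual for a multivariate counting process, bounded intervals contain finitely many events and no two events are simultaneous. Write
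\[
    \bs\Lambda^T_t:=\int_0^t\bs\lambda^T_s\dd s,\quad
    \bs M^T:=\bs N^T-\bs\Lambda^T,\quad
    \bs A_T:=\int_0^\infty\bs\phi_T(s)\dd s,\quad
    \bs D_T:=\int_0^\infty s\bs\phi_T(s)\dd s.
\]

Let $\bs\eta\in(0,\infty)^d$, and let $\bs B$ be a nonsingular $M$-matrix, that is, $\bs B=\beta\bs I-\bs P$ with $\bs P\ge\bs0$ and $\beta>\rho(\bs P)$. The hypotheses of \cite{WXZ} involve numbers $r_T>0$ and fall into two groups. The first concerns criticality and immigration,
\begin{equation}\label{eq:critical}
    r_T\to0,\qquad\rho(\bs A_T)<1,\qquad
    \bs B_T:=\frac{\bs I-\bs A_T}{r_T}\to\bs B,\qquad
    \bs\eta_T:=Tr_T\bs\mu_T\to\bs\eta,
\end{equation}
and the second concerns the delays,
\begin{equation}\label{eq:delay}
    Tr_T\to\infty,\qquad\sup_T\|\bs D_T\|<\infty.
\end{equation}
The rescaled count and compensator are
\[
    \bs X^T_t:=r_T^2\bs N^T_{Tt},\qquad\bs C^T_t:=r_T^2\bs\Lambda^T_{Tt}.
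\]

Put $\bs z^{\circ2}:=(z_1^2,\ldots,z_d^2)^\top$. For $\bs u\in\R_+^d$, Lemma~\ref{lem:root} shows that
\begin{equation}\label{eq:root}
    \bs B^\top\bs z+\tfrac12\bs z^{\circ2}=\bs u
\end{equation}
has exactly one solution $\bs z(\bs u)\in\R_+^d$. Following \cite{WXZ}, the \emph{multitype IG subordinator} is the $\R_+^d$-valued subordinator $\bs Z$ with
\begin{equation}\label{eq:LT}
    \E\left[e^{-\ip{\bs u}{\bs Z_t}}\right]=e^{-t\psi(\bs u)},
    \qquad\psi(\bs u):=\ip{\bs\eta}{\bs z(\bs u)},\qquad\bs u\in\R_+^d.
\end{equation}

\begin{theorem}[{\cite[Theorem~2.2]{WXZ}}]\label{thm:main}
Assume \eqref{eq:critical} and \eqref{eq:delay}. Then a subordinator $\bs Z$ satisfying \eqref{eq:LT} exists, and for each $L>0$,
\begin{equation}\label{eq:main}
    (\bs X^T,\bs C^T)\Longrightarrow(\bs Z,\bs Z),\qquad T\to\infty,
\end{equation}
in $\cD([0,L],\R^{2d})$ with the product of the scalar $M_1$ topologies. If $Z_i$ has a jump with positive probability, then neither $X^T_i$ nor $C^T_i$ converges in law to $Z_i$ in the $J_1$ topology.
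\end{theorem}

Besides Banach's fixed-point theorem and Skorokhod's representation theorem, we use four textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item For predictable $H\ge0$, one has $\E\int H_s\dd N^T_{i,s}=\E\int H_s\lambda^T_{i,s}\dd s$. If $\E[N^T_{i,t}]<\infty$ for all $t$, and $H$ is predictable and bounded by a constant on each finite interval, then $\int_{(0,\cdot]}H_s\dd M^T_{i,s}$ is a martingale \cite[Chapter~II]{Bremaud}.
\item If the Laplace transforms of probability laws on $\R_+^m$ converge pointwise to a function continuous at the origin, then the laws converge weakly to a probability law with that transform \cite[Chapter~6]{Kallenberg}.
\item Probability laws $(\nu_t)_{t\ge0}$ on $\R^d$ with $\nu_s*\nu_t=\nu_{s+t}$, and $\nu_t\Rightarrow\delta_{\bs0}$ as $t\downarrow0$, are the marginals of a c\`adl\`ag L\'evy process \cite[Theorems~7.10 and~11.5]{Sato}.
\item Nondecreasing functions in $\cD([0,L],\R)$ converge in $M_1$ to $x\in\cD([0,L],\R)$ if and only if they converge to $x$ pointwise on a dense set containing $0$ and $L$ \cite[Corollary~12.5.1]{Whitt}.
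\end{enumerate}

\section{Multitype martingale proof}\label{sec:proof}

We first check that the exponent $\psi$ is well defined.

\begin{lemma}\label{lem:root}
For each $\bs u\in\R_+^d$, equation \eqref{eq:root} has a unique solution $\bs z(\bs u)\in\R_+^d$. The map $\bs u\mapsto\bs z(\bs u)$ is Lipschitz and vanishes at the origin.
\end{lemma}

\begin{proof}
On $\R_+^d$, equation \eqref{eq:root} is equivalent to $\bs z=F_{\bs u}(\bs z):=g(\bs u+\bs P^\top\bs z)$, where $g(x):=\sqrt{\beta^2+2x}-\beta$ acts entrywise. The function $g:\R_+\to\R_+$ is $\beta^{-1}$-Lipschitz. The vector $\bs p:=\bs B^{-1}\bs1=\sum_{k\ge0}\beta^{-k-1}\bs P^k\bs1$ has positive entries, and $\bs P\bs p=\beta\bs p-\bs1\le\kappa\beta\bs p$ for some $\kappa\in(0,1)$. In the norm $\|\bs x\|_*:=\ip{\bs p}{|\bs x|}$, we therefore have
\[
    \|F_{\bs u}(\bs z)-F_{\bs u'}(\bs z')\|_*
    \le\beta^{-1}\|\bs u-\bs u'\|_*+\kappa\|\bs z-\bs z'\|_*.
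\]
Thus $F_{\bs u}$ has a unique fixed point in $\R_+^d$, and this point is $(\beta(1-\kappa))^{-1}$-Lipschitz in $\bs u$. Finally, $F_{\bs0}(\bs0)=\bs0$.
\end{proof}

Define the rescaled undelivered excitation by
\[
    \bs R^T_t:=r_T\int_{(0,Tt]}\overline{\bs\phi}_T(Tt-s)\dd\bs N^T_s\ge\bs0,
    \qquad
    \overline{\bs\phi}_T(v):=\int_v^\infty\bs\phi_T(s)\dd s.
\]
Integrating \eqref{eq:hawkes} over $[0,Tt]$ by Tonelli's theorem gives
$r_T\bs\Lambda^T_{Tt}=t\bs\eta_T+r_T\bs A_T\bs N^T_{Tt}-\bs R^T_t$.
Since $\bs A_T=\bs I-r_T\bs B_T$, this is the pathwise identity
\begin{equation}\label{eq:balance}
    r_T\bs M^T_{Tt}=\bs B_T\bs X^T_t+\bs R^T_t-t\bs\eta_T.
\end{equation}
The next lemma is the only moment estimate we need.

\begin{lemma}\label{lem:mean}
Under \eqref{eq:critical}, for every $t\ge0$,
\begin{equation}\label{eq:mean}
    \E[\bs X^T_t]\le t\bs B_T^{-1}\bs\eta_T,
    \qquad
    \E[\bs R^T_t]\le\frac1{Tr_T}
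       \left(\int_0^{Tt}\overline{\bs\phi}_T(v)\dd v\right)\bs B_T^{-1}\bs\eta_T.
\end{equation}
In particular, $\E[\bs X^T_t]=O(1)$ as $T\to\infty$. If \eqref{eq:delay} also holds, then $\E[\bs R^T_t]\to\bs0$.
\end{lemma}

\begin{proof}
Fix $T$. Let $\sigma_n$ be the time of the $n$-th event of any type, and put $\bs m_n(t):=\E[\bs\lambda^T_t\1_{\{t\le\sigma_n\}}]$. By (F1) and \eqref{eq:hawkes}, we have $\int_0^\infty\bs m_n\le n\bs1$ and $\bs m_n\le\bs\mu_T+\bs\phi_T*\bs m_n$. The constant vector
\[
    \bs m:=(\bs I-\bs A_T)^{-1}\bs\mu_T=(Tr_T^2)^{-1}\bs B_T^{-1}\bs\eta_T\ge\bs0
\]
satisfies $\bs m=\bs\mu_T+\bs A_T\bs m\ge\bs\mu_T+\bs\phi_T*\bs m$. Hence the integrable function $\bs f:=(\bs m_n-\bs m)^+$ obeys $\bs f\le\bs\phi_T*\bs f$, so that $\int\bs f\le\bs A_T\int\bs f$. As $\rho(\bs A_T)<1$, iteration forces $\int\bs f=\bs0$. Letting $n\to\infty$ gives $\E[\bs\lambda^T_t]\le\bs m$ for almost every $t$, and \eqref{eq:mean} follows from (F1). For the last assertion, use $\int_0^\infty\overline{\bs\phi}_T=\bs D_T$.
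\end{proof}

We now insert \eqref{eq:balance} into the exponential martingale. This identifies the law of a limiting increment and its independence of the past in one step.

\begin{lemma}\label{lem:transform}
Under \eqref{eq:critical} and \eqref{eq:delay}, for $0\le s\le t$ and $\bs u\in\R_+^d$,
\[
    \varepsilon_T(\bs u):=\E\left|\,
      \E\left[e^{-\ip{\bs u}{\bs X^T_t-\bs X^T_s}}\,\middle|\,\cF^T_{Ts}\right]
      -e^{-(t-s)\psi(\bs u)}\right|\longrightarrow0.
\]
\end{lemma}

\begin{proof}
The function $e^{-x}$ is $1$-Lipschitz on $\R_+$. By Lemmas~\ref{lem:root} and~\ref{lem:mean}, the functions $\varepsilon_T$ therefore have a common Lipschitz constant for large $T$, and we may assume that all $u_i>0$. Set $\bs z:=\bs z(\bs u)$. For $T$ so large that all $r_Tz_i<1$, define $\bs u_T$ by
\begin{equation}\label{eq:uT}
    u_{T,i}:=(\bs B_T^\top\bs z)_i+\frac{-\log(1-r_Tz_i)-r_Tz_i}{r_T^2}.
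\end{equation}
Then $\bs u_T\to\bs B^\top\bs z+\frac12\bs z^{\circ2}=\bs u$, so we may also assume $\bs u_T\ge\bs0$. Consider
\[
    \cE_v:=e^{r_T\ip{\bs z}{\bs\Lambda^T_v}}\prod_{i=1}^d(1-r_Tz_i)^{N^T_{i,v}},\qquad v\ge0.
\]
Writing $\bs\Lambda^T=\bs N^T-\bs M^T$ and using \eqref{eq:balance}, we obtain for all $v\ge0$
\begin{equation}\label{eq:bounded}
    \cE_{Tv}=\exp\left\{v\ip{\bs z}{\bs\eta_T}-\ip{\bs u_T}{\bs X^T_v}-\ip{\bs z}{\bs R^T_v}\right\}
    \le e^{v\ip{\bs z}{\bs\eta_T}}.
\end{equation}
Between events, $\cE$ grows at the relative rate $r_T\ip{\bs z}{\bs\lambda^T_v}$, and at a type-$i$ event it is multiplied by $1-r_Tz_i$. Thus $\mathrm d\cE_v=-r_T\cE_{v-}\ip{\bs z}{\mathrm d\bs M^T_v}$, and $\cE$ is a martingale by \eqref{eq:bounded} and (F1). The equality $\E[\cE_{Tt}\mid\cF^T_{Ts}]=\cE_{Ts}$ can be rewritten as
\begin{equation}\label{eq:exact}
    \E\left[e^{-\ip{\bs u_T}{\bs X^T_t-\bs X^T_s}-\ip{\bs z}{\bs R^T_t}}\,\middle|\,\cF^T_{Ts}\right]
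    =e^{-(t-s)\ip{\bs z}{\bs\eta_T}-\ip{\bs z}{\bs R^T_s}}.
\end{equation}
All exponents here are nonpositive. Applying the Lipschitz bound for $e^{-x}$ on each side gives
\[
    \varepsilon_T(\bs u)\le
    \big\langle|\bs u_T-\bs u|,\E[\bs X^T_t]\big\rangle
    +\big\langle\bs z,\ \E[\bs R^T_t]+\E[\bs R^T_s]+(t-s)|\bs\eta_T-\bs\eta|\big\rangle,
\]
which tends to zero by Lemma~\ref{lem:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0=t_0<t_1<\cdots<t_k$ and $\bs v_1,\ldots,\bs v_k\in\R_+^d$. We claim that
\begin{equation}\label{eq:fdd}
    \E\left[\prod_{j=1}^ke^{-\ip{\bs v_j}{\bs X^T_{t_j}-\bs X^T_{t_{j-1}}}}\right]
    \longrightarrow\prod_{j=1}^ke^{-(t_j-t_{j-1})\psi(\bs v_j)}.
\end{equation}
The first $k-1$ factors on the left lie in $[0,1]$ and are $\cF^T_{Tt_{k-1}}$-measurable. By Lemma~\ref{lem:transform}, replacing the last factor by $e^{-(t_k-t_{k-1})\psi(\bs v_k)}$ changes the expectation by $o(1)$. Induction on $k$ proves \eqref{eq:fdd}.

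Since $\psi$ is continuous, the case $k=1$ and (F2) show that $e^{-t\psi}$ is the Laplace transform of a law $\nu_t$ on $\R_+^d$. These laws satisfy the hypotheses of (F3). The resulting L\'evy process $\bs Z$ has nonnegative increments, so it is the subordinator in \eqref{eq:LT}. By \eqref{eq:fdd} and (F2), the finite-dimensional distributions of $\bs X^T$ converge to those of $\bs Z$. Moreover, \eqref{eq:balance} and Lemma~\ref{lem:mean} give, for each $t$,
\[
    \bs X^T_t-\bs C^T_t=r_T\left(\bs B_T\bs X^T_t+\bs R^T_t-t\bs\eta_T\right)\longrightarrow\bs0
    \quad\text{in }L^1.
\]
Hence the finite-dimensional distributions of $(\bs X^T,\bs C^T)$ converge to those of $(\bs Z,\bs Z)$.

Let $S:=L\,(\mathbb Q\cap[0,1])$ and take any sequence $T_n\to\infty$. We have shown that the restrictions of $(\bs X^{T_n},\bs C^{T_n})$ to $S$ converge in law in the Polish space $(\R^{2d})^S$. Skorokhod's representation theorem provides copies of these restrictions, and of their limit, for which the convergence is almost sure. Taking right limits extends the copies to c\`adl\`ag processes on $[0,L]$ with the original laws. All coordinates are nondecreasing, so by (F4) they converge almost surely in $M_1$. This proves \eqref{eq:main}.

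Finally, $J(x):=\sup_{0<t\le L}|x(t)-x(t-)|$ is $J_1$-continuous, because it is invariant under time changes and $2$-Lipschitz in the uniform norm. We have $J(X^T_i)\le r_T^2\to0$ and $J(C^T_i)=0$. Convergence of either process to $Z_i$ in $J_1$ would thus make $Z_i$ almost surely continuous on $[0,L]$, and hence on $\R_+$ by stationarity of its increments.
\end{proof}

\begin{remark}
The $J_1$ assertion applies to every coordinate. Let $\bs e_i$ be the $i$-th unit vector. As in \cite{WXZ}, pairing \eqref{eq:root} with $\bs p$ gives $\frac12\ip{\bs p}{\bs z(\bs u)^{\circ2}}\le\ip{\bs p}{\bs u}$. Thus $\psi(c\bs e_i)=O(\sqrt c)$ as $c\to\infty$, and $Z_i$ has no drift. The fixed-point equation gives $\psi(c\bs e_i)\ge\eta_ig(c)\to\infty$, so the L\'evy measure of $Z_i$ is infinite.
\end{remark}

\section{The exact delay condition}\label{sec:exact}

Assumption \eqref{eq:delay} was used only to obtain $\E[\bs R^T_t]\to\bs0$. By \eqref{eq:mean}, the relevant quantity is the truncated moment
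\[
    \bs H_T:=\frac1{Tr_T}\int_0^T\overline{\bs\phi}_T(v)\dd v
    =\frac1{Tr_T}\int_0^\infty(s\wedge T)\,\bs\phi_T(s)\dd s.
\]
Note that $\bs Z$ exists for every pair $(\bs B,\bs\eta)$ as in Section~\ref{sec:model}: apply Theorem~\ref{thm:main} with $r_T=T^{-1/2}$, $\bs\mu_T=r_T\bs\eta$ and $\bs\phi_T(s)=e^{-s}(\bs I-r_T\bs B)$ for large $T$. The following statement therefore makes sense without \eqref{eq:delay}.

\begin{proposition}\label{prop:exact}
Assume \eqref{eq:critical} only. Then \eqref{eq:main} holds for every $L>0$ if and only if $\bs H_T\to\bs0$.
\end{proposition}

\begin{proof}
Since $\overline{\bs\phi}_T$ is nonincreasing, \eqref{eq:mean} gives $\E[\bs R^T_t]\le(1\vee t)\bs H_T\bs B_T^{-1}\bs\eta_T$. If $\bs H_T\to\bs0$, the proofs of Lemma~\ref{lem:transform} and Theorem~\ref{thm:main} apply unchanged.

Conversely, \eqref{eq:main} with $L=t$ implies $\bs X^T_t\Rightarrow\bs Z_t$, since the terminal value is $M_1$-continuous. By \eqref{eq:root} and Lemma~\ref{lem:root}, $\psi(\bs u)=\ip{\bs B^{-1}\bs\eta}{\bs u}+O(\|\bs u\|^2)$, so $\E[\bs Z_t]=t\bs B^{-1}\bs\eta$. Fatou's lemma and the upper bound in \eqref{eq:mean} now give $\E[\bs X^T_t]\to t\bs B^{-1}\bs\eta$. Taking expectations in \eqref{eq:balance}, we find
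\[
    \E[\bs R^T_t]=t\bs\eta_T-\bs B_T\E[\bs X^T_t]\longrightarrow\bs0,
\]
boundedly for $t\in[0,2]$. On the other hand, keeping only the events in $(0,T]$,
\[
    \int_0^2\bs R^T_t\dd t
    \ge\frac{r_T}T\int_{(0,T]}\left(\int_0^{2T-s}\overline{\bs\phi}_T(v)\dd v\right)\dd\bs N^T_s
    \ge\bs H_T\bs X^T_1.
\]
Hence $\bs H_T\E[\bs X^T_1]\to\bs0$. Since $\bs H_T\ge\bs0$, and the limit $\bs B^{-1}\bs\eta\ge\bs\eta/\beta$ of $\E[\bs X^T_1]$ has positive entries, it follows that $\bs H_T\to\bs0$.
\end{proof}

\begin{remark}
Let $d=1$ and $\phi_T=(1-r_T)\phi$ for a fixed probability density $\phi$. If $\phi$ has finite mean, the condition reads $Tr_T\to\infty$, in agreement with the collapse criterion of \cite[Lemma~5.1]{WXZ}. If $\int_v^\infty\phi\sim cv^{-\alpha}$ with $c>0$ and $0<\alpha<1$, it reads $T^\alpha r_T\to\infty$. In general, under \eqref{eq:critical}, it is equivalent to
\[
    r_T^{-1}\left(\bs I-\int_0^\infty e^{-qs/T}\bs\phi_T(s)\dd s\right)\longrightarrow\bs B,\qquad q>0,
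\]
because $1-e^{-qx}$ is comparable to $x\wedge1$. This is the criticality condition of \cite{Xu} with a constant limit. For diagonal $\bs B$, sufficiency can therefore also be derived from \cite[Section~3]{WXZ}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The multitype IG limit follows from the exact identity \eqref{eq:exact}. The quadratic system \eqref{eq:root} is the second-order expansion of the martingale's exponent, and all dependence on the shape of the kernel is carried by the nonnegative term $\bs R^T$. The sign of this term makes the martingale bounded. Its mean vanishes at all times exactly when the limit theorem holds, and monotonicity then turns finite-dimensional convergence into product-$M_1$ convergence. The argument does not describe the genealogy behind an individual jump, for which we refer to the cluster analysis of \cite{WXZ}.

\end{document}
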